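\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\RR}{\mathcal R}
\newcommand{\GG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Non-separable lattices, compactly supported Gabor bases and tilings}
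\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Lambda$ be a lattice of density one in $\R^{2d}$. Settling a conjecture of Han and Wang, Liehr showed that for $d=1$ a Gabor orthonormal basis over $\Lambda$ can have a compactly supported window only if the time shifts form a discrete set. We show that for $d\ge2$ the answer depends on the arithmetic of the symplectic form. Under an explicit irrationality condition on this form, we determine all open sets that contain the support of a compactly supported window. They are the open sets carrying a compactly supported probability measure that tiles by the time shifts of $\Lambda$ and by those of its adjoint lattice. When both groups of time shifts are dense, every ball supports a window. If the form is rational on $\Lambda$, we prove instead that a compactly supported window exists only when $\Lambda$ is lower block triangular. This settles the Han--Wang problem for the lattices $\left(\begin{smallmatrix}I&D\\O&I\end{smallmatrix}\right)(\Z^{2d})$ in every dimension: a compactly supported window exists if and only if $D$ is rational or $D-D^t$ is not. It also answers the Fuglede--Gabor problem for bounded sets and all symplectic lattices.
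\end{abstract}

{\bf Keywords:} Non-separable lattices, Gabor orthonormal bases, compact support, tilings, hyperfinite factor.

\section{Introduction}

Write $e(x)=e^{2\pi ix}$. For $z=(t,\xi)\in\R^{2d}$ and $g\in L^2(\R^d)$ put
$$\pi(z)g(x)=e(\langle\xi,x\rangle)\,g(x-t),$$
and call $t_z=t$ the {\it time shift} of $z$. Given a lattice $\Lambda=M(\Z^{2d})$, the {\it Gabor system} $\GG(g,\Lambda)$ is the family $\{\pi(\lambda)g:\lambda\in\Lambda\}$. We call $g$ a {\it window} for $\Lambda$ if this family is an orthonormal basis of $L^2(\R^d)$. Windows exist exactly when $\dens(\Lambda)=|\det M|^{-1}$ equals $1$ \cite{Bekka}.

Compact support is a much stronger requirement, and it is closely tied to tiling \cite{LW,DL,LM}. The time shifts of $\Lambda$ form a discrete set if and only if $\Lambda$ is {\it lower triangular}, that is,
\begin{equation}\label{lower}
\Lambda=\begin{pmatrix}A&O\\C&B\end{pmatrix}(\Z^{2d}).
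\end{equation}
For such a lattice of density one, Han and Wang \cite{HW01,HW04} obtained a window from a common fundamental domain of $A(\Z^d)$ and $B^{-t}(\Z^d)$. Grepstad and Kolountzakis \cite{GK} proved that this domain can be chosen bounded. In the opposite direction, Lai and Mayeli \cite[Lemma 1.3]{LM} showed that if $|K|^{-1/2}\chi_K$ is a window for \eqref{lower}, then $K$ multi-tiles by both lattices. This is the key step in their work on the {\it Fuglede--Gabor problem}, which asks whether a set whose normalized indicator function is a window must tile and be spectral.

Much less is known when the time shifts are not discrete. Han and Wang conjectured that $\left(\begin{smallmatrix}1&\alpha\\0&1\end{smallmatrix}\right)(\Z^2)$ has no compactly supported window for irrational $\alpha$, and irrational lattices are singled out as an open case in \cite[Section 7.2]{LM}. Liehr \cite{Liehr} recently proved the conjecture, and showed that for $d=1$ only lower triangular lattices have compactly supported windows. The bases generated by the unit square in \cite{GLW} show that this statement does not extend verbatim to $d\ge2$.

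\begin{problem}\label{problem}
Which lattices of density one in $\R^{2d}$ have a compactly supported window, and where can such a window be supported?
\end{problem}

The {\it symplectic form} and the {\it adjoint lattice} are
$$[(t,\xi),(t',\xi')]=\langle\xi,t'\rangle-\langle\xi',t\rangle,\qquad \Lambda^\circ=\{z:[z,\lambda]\in\Z\ \text{for all }\lambda\in\Lambda\}.$$
Let $\Gamma(\Lambda)$ be the closure of $\{t_\lambda:\lambda\in\Lambda\}$. It is a cocompact subgroup of $\R^d$. Its identity component $\Gamma_0$ is a linear subspace, and we put $\Lambda_0=\{\lambda\in\Lambda:t_\lambda\in\Gamma_0\}$. Thus $\Lambda_0=\Lambda$ when the time shifts are dense.

\begin{definition}[Rational and strongly irrational lattices]\label{def:irr}
As in \cite{CP}, we call $\Lambda$ {\it symplectically rational} if $[\lambda,\mu]\in\Q$ for all $\lambda,\mu\in\Lambda$. We call $\Lambda$ {\it strongly irrational} if there is no real alternating bilinear form $\beta$ on $\Gamma_0$ such that
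\begin{equation}\label{beta}
[\lambda,\mu]-\beta(t_\lambda,t_\mu)\in\Q\qquad\text{for all }\lambda,\mu\in\Lambda_0 .
\end{equation}
\end{definition}

\begin{definition}[Tiling measures]
A probability measure $\nu$ on $\R^d$ {\it tiles} by a closed cocompact subgroup $\Gamma$ if its image in $\R^d/\Gamma$ is the Haar measure.
\end{definition}

If $\Gamma$ is a lattice and $\nu=|K|^{-1}\chi_K\,dx$, this says that $K$ multi-tiles by $\Gamma$. If $\Gamma=\R^d$, it is no condition at all. For the lattice \eqref{lower} we have $\Gamma(\Lambda)=A(\Z^d)$ and $\Gamma(\Lambda^\circ)=B^{-t}(\Z^d)$.

\medskip
\noindent{\bf Main results of the paper.} We first solve Problem \ref{problem} for windows with operator coefficients. Let $\RR=\bigotimes_{i\ge1}M_2(\CC)$ be the hyperfinite II$_1$ factor, with trace $\tau$. We call $G\in L^2(\R^d;L^2(\RR))$ an {\it $\RR$-window} for $\Lambda$ if
\begin{equation}\label{Rwindow}
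\langle\pi(\lambda)Ga,G\rangle=\delta_{\lambda,0}\,\tau(a)\qquad(\lambda\in\Lambda,\ a\in\RR).
\end{equation}
Let $\BB_\eps$ denote the closed ball of radius $\eps$ about the origin of $\R^d$.

\begin{lemma}[Key Lemma]\label{key}
Let $\Lambda$ be any lattice with $\dens(\Lambda)\le1$. Let $\nu$ be a compactly supported probability measure that tiles by $\Gamma(\Lambda)$ and by $\Gamma(\Lambda^\circ)$. Then for every $\eps>0$ there is an $\RR$-window for $\Lambda$ supported in $\supp\nu+\BB_\eps$.
\end{lemma}

For a strongly irrational lattice, the operator coefficients can be absorbed into $L^2(\R^d)$ at an arbitrarily small cost in support. This gives our main theorem. It says that the double tiling found by Lai and Mayeli is the only obstruction.

\begin{theorem}\label{main}
Let $\Lambda\subset\R^{2d}$ be a strongly irrational lattice of density one, and let $\Omega\subset\R^d$ be open. The following are equivalent.
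\begin{enumerate}
\item[(a)] There is a window for $\Lambda$ with compact support in $\Omega$.
\item[(b)] There is a probability measure with compact support in $\Omega$ that tiles by $\Gamma(\Lambda)$ and by $\Gamma(\Lambda^\circ)$.
\end{enumerate}
In particular, $\Lambda$ has a compactly supported window. If $\Lambda$ is strongly irrational and $\dens(\Lambda)>1$, then (b) implies that $\GG(g,\Lambda)$ is a Parseval frame for some $g$ with compact support in $\Omega$.
\end{theorem}

No Diophantine hypothesis is involved. For example, let $d\ge2$, and suppose that the maximal minors of the first $d$ rows of $M$ are linearly independent over $\Q$. Then {\it every non-empty open set supports a window} (Example \ref{minors}).

Symplectically rational lattices behave in the opposite way.

\begin{theorem}\label{rational}
A symplectically rational lattice of density one has a compactly supported window if and only if it is lower triangular.
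\end{theorem}

For $d=1$ the symplectic form is integer valued on every lattice of density one, so Theorem \ref{rational} contains \cite[Theorem 1.1]{Liehr}. It has the following consequence for the Fuglede--Gabor problem.

\begin{corollary}\label{FG}
Suppose that $[\lambda,\mu]\in\Z$ for all $\lambda,\mu\in\Lambda$, as is the case when $M$ is a symplectic matrix. If $K$ is bounded and $|K|^{-1/2}\chi_K$ is a window for $\Lambda$, then $K$ tiles and is spectral.
\end{corollary}

Together, the two theorems give a complete answer for the higher dimensional analogues of the Han--Wang lattices. The upper triangular lattices of \cite[Theorem 1.6]{LM} belong to this family.

\begin{theorem}\label{upper}
Let $\Lambda=\left(\begin{smallmatrix}A&D\\O&B\end{smallmatrix}\right)(\Z^{2d})$ have density one, and let $A^tB$ be a rational matrix. Then $\Lambda$ has a compactly supported window if and only if either $A^{-1}D$ is a rational matrix, or $B^tD-D^tB$ has an irrational entry.
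\end{theorem}

Several ideas in the proofs come from elsewhere. Von Neumann algebras were applied to the existence of windows in \cite{Bekka}. The absorption of $\RR$ is modeled on McDuff's theorem \cite{McD} and on one-sided intertwining arguments such as the equivariant one of Szab\'o and Wouters \cite{SW}. Those results give no control of supports. We obtain it by using only polynomial unitaries, built with the Fej\'er--Riesz lemma as in the theory of filter banks. The proof of Theorem \ref{rational} applies to a determinant the Hadamard factorization argument that Liehr \cite{Liehr} applied to a Zak transform.

\medskip
\noindent{\bf Outline of the paper.} Section \ref{prelim} collects the tools. Lemma \ref{key} is proved in Section \ref{sec:key} and Theorem \ref{main} in Section \ref{sec:main}. Theorem \ref{rational} and Corollary \ref{FG} are proved in Section \ref{sec:rational}, and Theorem \ref{upper} in Section \ref{sec:upper}. Section \ref{sec:examples} contains examples. Section \ref{sec:open} describes the lattices for which Problem \ref{problem} is left open.

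\section{Preliminaries}\label{prelim}

\noindent{\bf 1. Weyl operators.} We use $w(t,\xi)=e(-\frac12\langle t,\xi\rangle)\pi(t,\xi)$ in place of $\pi(t,\xi)$. This affects neither orthonormality nor \eqref{Rwindow}. We have
$$w(z)w(z')=e(\tfrac12[z,z'])\,w(z+z')=e([z,z'])\,w(z')w(z).$$
The map $w$ is strongly continuous, and $\langle w(z)f,f\rangle\to0$ as $z\to\infty$ for every $f\in L^2(\R^d)$.

A linear change of variable in $\R^d$ replaces $\Lambda$ by its image under a map $(t,\xi)\mapsto(A^{-1}t,A^t\xi)$; see \cite[Lemma 2.1]{LM}. Such a map preserves the symplectic form, and all the notions in the introduction transform with it.

\medskip
\noindent{\bf 2. Duality.} We have $\Lambda^{\circ\circ}=\Lambda$ and $\dens(\Lambda^\circ)=\dens(\Lambda)^{-1}$. We use the following form of the duality principle; see \cite{GrK}, and also \cite[Proposition 2.2 and Theorem 3.2]{LM}.

\begin{theorem}\label{duality}
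Let $\|g\|=1$. Then $\GG(g,\Lambda^\circ)$ is an orthonormal system if and only if $\GG(g,\Lambda)$ is a tight frame with bound $\dens(\Lambda)$. In particular, if $\dens(\Lambda)=1$ and $\GG(g,\Lambda)$ is an orthonormal system, then $g$ is a window for both $\Lambda$ and $\Lambda^\circ$.
\end{theorem}

Let $P(\Lambda)=\{\xi:(0,\xi)\in\Lambda\}$. Since $[(0,\xi),z]=\langle\xi,t_z\rangle$, the annihilators of the two groups of time shifts are
\begin{equation}\label{annih}
\Gamma(\Lambda)^\perp=P(\Lambda^\circ),\qquad\Gamma(\Lambda^\circ)^\perp=P(\Lambda).
\end{equation}
Hence a probability measure $\nu$ tiles by both groups if and only if
\begin{equation}\label{zeros}
\widehat\nu(\xi)=0\qquad\text{for all non-zero }\xi\in P(\Lambda)\cup P(\Lambda^\circ).
\end{equation}

\medskip
\noindent{\bf 3. Moves.} Put $\mathcal H=L^2(\R^d)\otimes L^2(\RR)$. Let $l_a$ and $r_a$ denote left and right multiplication by $a\in\RR$ on $L^2(\RR)$. The operators $w(\lambda)\otimes r_a$, with $\lambda\in\Lambda$ and $a\in\RR$, span a $*$-algebra $\mathcal A$. The functional $w(\lambda)\otimes r_a\mapsto\delta_{\lambda,0}\tau(a)$ is a trace on $\mathcal A$, and \eqref{Rwindow} says that the vector state of $G$ equals this trace. Therefore a unitary operator on $\mathcal H$ maps $\RR$-windows to $\RR$-windows if it belongs to $\mathcal A$, and also if it commutes with $\mathcal A$.

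A finite product of unitaries of these two kinds will be called a {\it move}. A move $\Theta$ has {\it radius at most $\eps$} if $\supp\Theta G\subset\supp G+\BB_\eps$ for all $G\in\mathcal H$. Note that the set of $\RR$-windows is closed in $\mathcal H$. Also, $g\otimes1$ is an $\RR$-window exactly when $\GG(g,\Lambda)$ is an orthonormal system.

Finally, we need a standard consequence of Connes' theorem \cite{Connes}. If $\Z^m$, $m\ge1$, acts freely and ergodically on a standard probability space $X$ and preserves the measure, then $L^\infty(X)\rtimes\Z^m\cong\RR$.

\section{Proof of Lemma \ref{key} - Operator valued windows from tilings}\label{sec:key}

After a linear change of variable we may assume that $P(\Lambda)=\Z^r\times\{0\}$, where $0\le r\le d$. Write $x=(x',x'')\in\R^r\times\R^{d-r}$, and similarly for $\xi$. The set
$$\bar\Lambda=\{(t,\xi''):(t,\xi)\in\Lambda\}\cong\Lambda/(\{0\}\times P(\Lambda))$$
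is a lattice in $\R^d\times\R^{d-r}$ with the same density as $\Lambda$. We write $\bar\lambda$ for the image of $\lambda$ in $\bar\Lambda$. Fix an integer $n\ge\sqrt d/\eps$, and consider the lattice of density one
$$L=(\Z^r\times n^{-1}\Z^{d-r})\times n\Z^{d-r}\subset\R^d\times\R^{d-r}.$$
For $\rho\in\{0,\dots,n-1\}^r$ let $L_\rho=L+((\rho/n,0),0)$. These cosets are pairwise disjoint. We shall construct an $\RR$-window supported in $\supp\nu+\BB_{5\eps}$, which is enough because $\eps$ is arbitrary.

\medskip
\noindent{\it Step 1: A matching.} Let $\kappa_1$ be the uniform probability measure on $(\{0\}\times[0,1/n]^{d-r})\times[0,n]^{d-r}$. Its Fourier transform vanishes on the dual lattice of $L$, except on $P(\Lambda)\times\{0\}$.

Next, the group $(\Gamma(\Lambda)\times\R^{d-r})/\bar\Lambda$ is compact. Since the time shifts are dense in $\Gamma(\Lambda)$, it is covered by the images of the relatively open sets $\{|t|<\eps,\ |\xi''|<k\}$, $k\ge1$. Hence one of these sets suffices. Lifting the Haar measure to this set gives a compactly supported probability measure $\kappa_2$ on $\BB_\eps\times\R^{d-r}$. By \eqref{annih}, $\widehat{\kappa_2}$ vanishes on the dual lattice of $\bar\Lambda$, except on $P(\Lambda^\circ)\times\{0\}$.

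Let $F$ be the convolution of $\nu\otimes\delta_0$, $\kappa_1$, $\kappa_2$ and a continuous probability density supported within $\eps$ of the origin. Then $F\ge0$ is continuous, with compact support in $(\supp\nu+\BB_{3\eps})\times\R^{d-r}$. By \eqref{zeros}, $\widehat F$ vanishes at all non-zero points of both dual lattices. So both periodizations of $F$ are constant:
$$\sum_{p\in L_\rho}F(p-y)=1,\qquad\sum_{y\in\bar\Lambda}F(p-y)=\dens(\Lambda)\le1 .$$
Join $y\in\bar\Lambda$ to $p\in L_\rho$ when $F(p-y)>0$. This bipartite graph is locally finite, and the two sums show that every finite set $Y\subset\bar\Lambda$ has at least $\#Y$ neighbors. By Hall's theorem \cite{Hall} there are injections
$$m_\rho:\bar\Lambda\to L_\rho\qquad\text{with}\qquad m_\rho(y)-y\in\supp F.$$

\medskip
\noindent{\it Step 2: A localized orthonormal system.} Let $\phi=n^{(d-r)/2}\chi_{[0,1/n)^d}$. For $p=(t,\xi'')\in\bigcup_\rho L_\rho$ let $\phi_p=w(t,(0,\xi''))\phi$. If $p\ne q$, then $\int\phi_p\overline{\phi_q}\,dx''=0$ for every $x'$. Put
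$$\psi_y=\sum_\rho\phi_{m_\rho(y)}\qquad(y\in\bar\Lambda).$$
Then $\int\psi_y\overline{\psi_{y_1}}\,dx''=0$ for $y\ne y_1$, while $\int|\psi_y|^2dx''$ is the indicator function of a fundamental domain of $\Z^r$. Hence the functions $e(\langle a,x'\rangle)\psi_y$, with $a\in\Z^r$ and $y\in\bar\Lambda$, are orthonormal.

Let $\lambda(y)\in\Lambda$ be the preimage of $y$ with $\xi'\in[0,1)^r$, and put $h_y=w(\lambda(y))^{-1}\psi_y$. What we have just shown says that
\begin{equation}\label{ons}
\{w(\lambda)h_{\bar\lambda}:\lambda\in\Lambda\}\quad\text{is an orthonormal system.}
\end{equation}
Each $h_y$ is a sum of $n^r$ terms $c\,w(z)\phi$, where $|c|=1$ and $z$ lies in a fixed bounded set. So all $h_y$ belong to a compact set $\mathcal C\subset L^2(\R^d)$ of functions supported in $\supp\nu+\BB_{4\eps}$.

\medskip
\noindent{\it Step 3: Making the system stationary.} Let $X_0$ be the set of all families $(h_y)\in\mathcal C^{\bar\Lambda}$ that satisfy \eqref{ons}. It is non-empty, compact and metrizable. It is invariant under the shifts of $\bar\Lambda$, because $w(\lambda)h_{\bar\lambda+\bar\mu}$ is a unimodular multiple of $w(-\mu)w(\lambda+\mu)h_{\bar\lambda+\bar\mu}$. Choose an ergodic invariant probability measure on $X_0$, and let $X$ be the product of $X_0$ with a non-trivial Bernoulli shift. The action of $\bar\Lambda$ on $X$ is free and ergodic, so we may identify $\RR$ with $L^\infty(X)\rtimes\bar\Lambda$.

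The coordinate $h_y$ defines an element $H_y\in L^2(\R^d)\otimes L^2(X)\subset\mathcal H$. The canonical unitaries $U_y$ of the crossed product form a representation of $\bar\Lambda$ with $U_yH_0=H_yU_y$. At every point of $X$ we have $\langle w(\lambda)h_{\bar\lambda},h_0\rangle=\delta_{\lambda,0}$. Therefore, for $\lambda\in\Lambda$ and $a\in\RR$,
\begin{equation}\label{twisted}
\langle w(\lambda)U_{\bar\lambda}H_0a,H_0\rangle=\tau\big(\langle w(\lambda)h_{\bar\lambda},h_0\rangle\,U_{\bar\lambda}a\big)=\delta_{\lambda,0}\,\tau(a).
\end{equation}

\medskip
\noindent{\it Step 4: Removing the factor $U_{\bar\lambda}$.} Every character $\chi$ of $\bar\Lambda$ has the form $\chi(\bar\lambda)=e([\lambda,z])$, where $z\in\R^{2d}$ is determined modulo $\Lambda^\circ$. As $e([\lambda,z])=1$ for $\lambda\in\{0\}\times P(\Lambda)$, \eqref{annih} gives $t_z\in\Gamma(\Lambda^\circ)$. We can therefore choose the representative $z=z(\chi)$ with $|t_z|<\eps$. Since $\Lambda^\circ$ is countable, this can be done in a Borel way.

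Let $\mathsf E$ be the spectral measure of the representation $y\mapsto l_{U_y}$, and define the unitary operator
$$W=\int w(z(\chi))\otimes d\mathsf E(\chi)$$
on $\mathcal H$. It commutes with right multiplications and enlarges supports by at most $\eps$. Since $w(z)^*w(\lambda)w(z)=e([\lambda,z])w(\lambda)$, we have $W^*(w(\lambda)\otimes1)W=w(\lambda)\otimes l_{U_{\bar\lambda}}$. By \eqref{twisted}, $G=WH_0$ is an $\RR$-window. It is supported in $\supp\nu+\BB_{5\eps}$. \qed

\section{Proof of Theorem \ref{main} - Strongly irrational lattices}\label{sec:main}

We shall exchange the tensor factors $M_2(\CC)$ of $\RR$, one at a time, for approximate copies of $M_2(\CC)$ made of time-frequency shifts. Strong irrationality is used only to find these shifts.

\begin{lemma}\label{vectors}
Suppose that $\Lambda$ or $\Lambda^\circ$ is strongly irrational. Then there are $\mu_{j,n}\in\Lambda$ and $\mu^\circ_{j,n}\in\Lambda^\circ$, for $j=1,2,3$ and $n\ge1$, such that as $n\to\infty$
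\begin{equation}\label{seq}
t_{\mu_{j,n}}\to0,\qquad\mu_{j,n}-\mu^\circ_{j,n}\to0,\qquad e([\mu_{j,n},\mu_{k,n}])\to-1\quad(j\ne k).
\end{equation}
Moreover, $\mu_{j,n}\to\infty$.
\end{lemma}

\begin{proof}
Dropping the index $n$, we have $[\mu_j-\mu_j^\circ,\mu_k-\mu_k^\circ]\equiv[\mu_j,\mu_k]+[\mu_j^\circ,\mu_k^\circ]\pmod 1$. So \eqref{seq} is symmetric in the two lattices, and we may assume that $\Lambda$ is strongly irrational. Also $[\mu_j,\mu_k]\equiv[\mu_j,\mu_k-\mu_k^\circ]\pmod1$, so \eqref{seq} forces $\mu_{j,n}\to\infty$. It is enough to treat $j=1,2$, since we can then take $\mu_3=\mu_1+\mu_2$ and $\mu_3^\circ=\mu_1^\circ+\mu_2^\circ$.

Define $\iota:\Lambda_0\to\Gamma_0\times(\R^{2d}/\Lambda^\circ)$ by $\iota(\lambda)=(t_\lambda,\lambda+\Lambda^\circ)$. The closure of $\iota(\Lambda_0)$ is an abelian Lie group. Its projection to $\Gamma_0$ is proper and has dense image, so it is onto and has compact kernel. Hence the identity component $H$ of this Lie group has finite index, and it also projects onto $\Gamma_0$, with a compact kernel $N$. The subgroup $\Lambda_1=\iota^{-1}(H)$ has finite index in $\Lambda_0$, and $\iota(\Lambda_1)$ is dense in $H$.

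Each $\mu\in\Lambda_1$ defines a character $\chi_\mu(t,z)=e([\mu,z])$ of $H$. As $H$ is connected, differentiation identifies $\widehat H$ with a closed subgroup of the vector space $\mathfrak h^*$ dual to the Lie algebra of $H$. Let $\Phi(\mu)\in\mathfrak h^*$ correspond to $\chi_\mu$. The map $\Phi$ is additive.

Let $\mathcal O$ be an open neighborhood of $0$ in $H$. We claim that $\Phi$ is unbounded on $\iota^{-1}(\mathcal O)$. Suppose instead that $|\Phi|\le c$ there. Then $|\Phi(\mu)|\le c/m$ whenever $m\,\iota(\mu)\in\mathcal O$, $m\ge1$. So $\Phi=\widetilde\Phi\circ\iota$ for a continuous homomorphism $\widetilde\Phi:H\to\widehat H\subset\mathfrak h^*$. It vanishes on the compact group $N$, and is therefore a linear function of $t\in\Gamma_0$. Its range is connected and $\widehat N$ is discrete, so the characters in its range are trivial on $N$. Thus $\chi_\mu(t,z)=e(\beta(t_\mu,t))$ on $H$, for some bilinear form $\beta$ on $\Gamma_0$. This means that $[\mu,\lambda]-\beta(t_\mu,t_\lambda)$ is an integer on $\Lambda_1\times\Lambda_1$, and hence rational on $\Lambda_0\times\Lambda_0$. Replacing $\beta$ by its alternating part gives \eqref{beta}, a contradiction.

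By the claim, we can choose $\mu_1\in\iota^{-1}(\mathcal O)$ with $|\Phi(\mu_1)|$ so large that $\chi_{\mu_1}$ takes the value $-1$ in $\mathcal O$. By density there is $\mu_2\in\iota^{-1}(\mathcal O)$ with $e([\mu_1,\mu_2])$ as close to $-1$ as we wish. Letting $\mathcal O$ shrink to $0$ gives \eqref{seq}.
\end{proof}

Let $E_i$ be the orthogonal projection in $\mathcal H$ obtained by applying $c\mapsto\frac12\operatorname{tr}(c)1$ to the $i$-th tensor factor of $\RR$. These projections commute, and $E=\prod_{i\ge1}E_i$ is the projection onto $L^2(\R^d)\otimes1$. In the next two statements we assume that $\Lambda$ or $\Lambda^\circ$ is strongly irrational.

\begin{lemma}\label{swap}
Let $G\in\mathcal H$, $f_0\in L^2(\R^d)$, $m\ge1$ and $\eps>0$. There is a move $\Theta$ of radius at most $\eps$ that commutes with $E_i$ for all $i\ne m$ and satisfies
$$\|\Theta(f_0\otimes1)-f_0\otimes1\|<\eps,\qquad\|(1-E_m)\Theta G\|<\eps .$$
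\end{lemma}

\begin{proof}
In this proof $M_2$ is the $m$-th tensor factor of $\RR$, and $\sigma_1,\sigma_2,\sigma_3\in M_2$ are the Pauli matrices. We write $\|\cdot\|_2$ for $L^2$-norms with respect to normalized traces. Fix $\eta>0$ with $12\eta\|G\|<\eps$.

\medskip
\noindent{\it Step 1: Polynomial unitaries.} On the unit circle put $\gamma(\zeta)=\sgn\operatorname{Re}\zeta$. There are trigonometric polynomials $P_1,P_2,P_3$, with values in the unitary group of $M_2$, such that
\begin{equation}\label{loops}
\big\|P_j-2^{-1/2}(1+i\gamma\sigma_j)\big\|_2<\eta,
\end{equation}
where the circle carries its Haar measure. Indeed, the Pauli matrices are unitarily conjugate, so it is enough to treat $\sigma_3=\operatorname{diag}(1,-1)$. Let $a$ be a Fej\'er mean of the unimodular function $2^{-1/2}(1+i\gamma)$. Then $|a|\le1$, and the Fej\'er--Riesz lemma gives a trigonometric polynomial $b$ with $|a|^2+|b|^2=1$. If the order of the mean is large, then $\|b\|_2^2=1-\|a\|_2^2$ is small, and $P_3=\left(\begin{smallmatrix}a&b\\-\bar b&\bar a\end{smallmatrix}\right)$ satisfies \eqref{loops}.

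Let $\mathbb F$ be the free group on $x_1,x_2,x_3$, and let $\mathcal P=\CC[\mathbb F]\otimes M_2$. Then
$$S=P_1(x_1)P_2(x_2)P_3(x_3)$$
is a unitary element of the $*$-algebra $\mathcal P$.

\medskip
\noindent{\it Step 2: The moves.} With the vectors of Lemma \ref{vectors}, put
$$u_{j,n}=w(\mu_{j,n}^\circ),\qquad v_{j,n}=u_{j,n}\,w(\mu_{j,n}-\mu_{j,n}^\circ).$$
Thus $v_{j,n}$ is a unimodular multiple of $w(\mu_{j,n})$, and it commutes with each $u_{k,n}$. Define a $*$-homomorphism $L_n$ and a $*$-anti-homomorphism $R_n$ from $\mathcal P$ to the operators on $\mathcal H$ by
$$L_n(x_j)=u_{j,n}\otimes1,\quad L_n(c)=1\otimes l_c,\qquad R_n(x_j)=v_{j,n}\otimes1,\quad R_n(c)=1\otimes r_c\qquad(c\in M_2).$$
The range of $R_n$ lies in $\mathcal A$, and the range of $L_n$ commutes with $\mathcal A$. Hence
$$\Theta_n=L_n(S)R_n(S^*)$$
is a move. It acts trivially on the other tensor factors of $\RR$. Since $S$ is a fixed polynomial, and the time shifts of $\mu_{j,n}$ and $\mu^\circ_{j,n}$ tend to $0$, the radius of $\Theta_n$ tends to $0$.

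For $f\in L^2(\R^d)$ and $p\in\mathcal P$ we have
\begin{equation}\label{LR}
\|(L_n(p)-R_n(p))(f\otimes1)\|\to0 .
\end{equation}
This is clear for $p\in M_2$. For $p=x_j^{\pm1}$ the norm equals $\|w(\mu_{j,n}-\mu^\circ_{j,n})f-f\|$, which tends to $0$. The property passes to products, because
$$L_n(pq)-R_n(pq)=L_n(p)\big(L_n(q)-R_n(q)\big)+R_n(q)\big(L_n(p)-R_n(p)\big).$$
For $c\in M_2$ we deduce that
\begin{equation}\label{conj}
\Theta_n(f\otimes c)=L_n(Sc)R_n(S^*)(f\otimes1)=L_n(ScS^*)(f\otimes1)+o(1).
\end{equation}
In particular $\Theta_n(f\otimes1)\to f\otimes1$.

\medskip
\noindent{\it Step 3: The exchange.} We claim that
\begin{equation}\label{sixeta}
\limsup_{n\to\infty}\|(1-E_m)\Theta_n(f\otimes\sigma_j)\|\le6\eta\|f\|\qquad(j=1,2,3).
\end{equation}
Let $\|f\|=1$. Pass to a subsequence along which the upper limit is attained and
$$\varphi(p)=\lim_n\langle L_n(p)(f\otimes1),f\otimes1\rangle$$
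exists for every $p\in\CC[\mathbb F]$. By \eqref{LR}, and because the ranges of $L_n$ and $R_n$ commute, the state $\varphi$ is a trace. Let $\mathcal M$ be the tracial von Neumann algebra generated by its GNS representation. By \eqref{conj}, the left side of \eqref{sixeta} is the $\|\cdot\|_2$-distance in $\mathcal M\otimes M_2$ from $S\sigma_jS^*$ to $\mathcal M\otimes1$.

Since $\mu_{j,n}^\circ\to\infty$, we have $\varphi(x_j^k)=0$ for $k\ne0$. So the spectral distribution of $x_j$ is the Haar measure, and $\gamma_j=\gamma(x_j)$ is a self-adjoint unitary. By \eqref{seq}, $\|R_n(x_jx_k+x_kx_j)\|\to0$ for $j\ne k$. Hence, by \eqref{LR}, $x_j$ and $x_k$ anticommute in $\mathcal M$. As $\gamma$ is odd, $\gamma_j$ anticommutes with $x_k$, and therefore with $\gamma_k$.

The unitaries $T_j=2^{-1/2}(1+i\gamma_j\otimes\sigma_j)$ thus commute with each other, and $T_j^2=i\gamma_j\otimes\sigma_j$. Put $T=T_1T_2T_3$. The matrix $\sigma_1$ commutes with $T_1$, and $\sigma_1T_j^*=T_j\sigma_1$ for $j=2,3$. So
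$$T\sigma_1T^*=T_2^2T_3^2\sigma_1=-\gamma_2\gamma_3\otimes\sigma_2\sigma_3\sigma_1=-i\gamma_2\gamma_3\otimes1 .$$
In the same way $T\sigma_2T^*$ and $T\sigma_3T^*$ lie in $\mathcal M\otimes1$. By \eqref{loops} we have $\|S-T\|_2<3\eta$, so $\|S\sigma_jS^*-T\sigma_jT^*\|_2<6\eta$. This proves \eqref{sixeta}.

Finally, expand $G$ in an orthonormal basis of the $L^2$-space of the remaining tensor factors. Each coefficient $G'$ has the form $f\otimes1+\sum_jf_j\otimes\sigma_j$. By \eqref{conj} and \eqref{sixeta}, it satisfies $\limsup\|(1-E_m)\Theta_nG'\|\le12\eta\|G'\|$. Summing the squares, with dominated convergence, gives $\limsup\|(1-E_m)\Theta_nG\|\le12\eta\|G\|<\eps$. We take $\Theta=\Theta_n$ with $n$ large.
\end{proof}

\begin{proposition}\label{absorb}
Let $G$ be an $\RR$-window for $\Lambda$, and let $\eps>0$. Then there is $g\in L^2(\R^d)$, supported in $\supp G+\BB_\eps$, such that $\GG(g,\Lambda)$ is an orthonormal system.
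\end{proposition}

\begin{proof}
We first show that for every $G\in\mathcal H$ and $\delta>0$ there is a move $\Theta$ of radius at most $\delta$ with
\begin{equation}\label{step}
\|(1-E)\Theta G\|\le\delta,\qquad\|\Theta G-G\|\le2\|(1-E)G\|+\delta .
\end{equation}
The projections $E_{>k}=\prod_{i>k}E_i$ converge strongly to the identity. Choose $k\ge1$ with $\|(1-E_{>k})G\|\le\delta/2$. For $m=1,\dots,k$ in turn, apply Lemma \ref{swap} to the vector $\Theta^{(m-1)}\cdots\Theta^{(1)}G$, with $f_0\otimes1=EG$ and with $\delta/(2k)$ in place of $\eps$. Call the resulting move $\Theta^{(m)}$, and put $\Theta=\Theta^{(k)}\cdots\Theta^{(1)}$.

All these moves commute with $E_{>k}$, and those after $\Theta^{(m)}$ commute with $E_m$. Therefore
$$\|(1-E)\Theta G\|\le\|(1-E_{>k})\Theta G\|+\sum_{m=1}^k\|(1-E_m)\Theta G\|\le\delta .$$
Also $\|\Theta EG-EG\|\le\sum_m\|\Theta^{(m)}EG-EG\|\le\delta$. This gives the second inequality in \eqref{step}.

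Now put $G_0=G$, and obtain $G_n$ from $G_{n-1}$ by such a move with $\delta=\delta_n=2^{-n}\eps$. Every $G_n$ is an $\RR$-window supported in $\supp G+\BB_\eps$. For $n\ge1$ we have
$$\|(1-E)G_n\|\le\delta_n,\qquad\|G_{n+1}-G_n\|\le2\delta_n+\delta_{n+1}.$$
So $G_n$ converges to an $\RR$-window of the form $g\otimes1$, and $g$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $g$ be as in (a). By Theorem \ref{duality} it is a window for $\Lambda$ and for $\Lambda^\circ$. So $\nu=|g|^2dx$ satisfies \eqref{zeros}, and (b) holds.

Conversely, let $\nu$ be as in (b), and choose $\eps>0$ with $\supp\nu+\BB_{2\eps}\subset\Omega$. Lemma \ref{key} and Proposition \ref{absorb} give a function $g$ supported in $\supp\nu+\BB_{2\eps}$ for which $\GG(g,\Lambda)$ is orthonormal. By Theorem \ref{duality}, $g$ is a window.

Condition (b) always holds for $\Omega=\R^d$. Indeed, the Haar measures of the compact groups $\R^d/\Gamma(\Lambda)$ and $\R^d/\Gamma(\Lambda^\circ)$ have compactly supported lifts, and their convolution tiles by both groups.

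If $\dens(\Lambda)>1$, apply Lemma \ref{key} and Proposition \ref{absorb} to $\Lambda^\circ$. By Theorem \ref{duality}, a multiple of the resulting function generates a Parseval frame over $\Lambda$.
\end{proof}

\section{Proof of Theorem \ref{rational} and Corollary \ref{FG} - Symplectically rational lattices}\label{sec:rational}

\begin{proof}[Proof of Theorem \ref{rational}]
If $\Lambda$ has the form \eqref{lower}, then $A(\Z^d)$ and $B^{-t}(\Z^d)$ have the same covolume. They have a bounded measurable common fundamental domain \cite{GK}, and its normalized indicator function is a window \cite[Lemma 4.1]{HW04}.

Conversely, let $g$ be a compactly supported window. We must show that $\Gamma(\Lambda)$ is discrete.

\medskip
\noindent{\it Step 1: A determinant.} Choose a subgroup $Z\subset\Lambda$ of finite index $k$ with $[Z,\Lambda]\subset2\Z$. Then $w$ restricts to a unitary representation of $Z$. The basis $\{w(\lambda)g\}$ shows that it is the sum of $k$ copies of the regular representation. Hence $w(Z)$ generates a von Neumann algebra $\mathcal Z\cong L^\infty(\widehat Z)$, whose commutant is $\mathcal N\cong L^\infty(\widehat Z)\otimes M_k(\CC)$. The pointwise determinant $\det:\mathcal N\to\mathcal Z$ commutes with all automorphisms of $\mathcal N$, since Newton's identities express it through the center valued trace.

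Define a strongly continuous unitary representation $V$ of $\R^{2d}$ by
$$V(z)\,w(\lambda)g=e([z,\lambda])\,w(\lambda)g\qquad(\lambda\in\Lambda),$$
and let $\alpha_z$ be conjugation by $V(z)$. Then $\alpha_z(w(\mu))=e([z,\mu])w(\mu)$ for $\mu\in\Lambda$. So $\alpha_z$ preserves $\mathcal Z$ and $\mathcal N$, and it is the identity on $\mathcal Z$ when $z\in\Lambda$. The unitary $c(z)=w(z)V(z)^*$ satisfies
\begin{equation}\label{cz}
c(z)\,w(\lambda)g=w(\lambda)\,w(z)g\qquad(\lambda\in\Lambda),
\end{equation}
so it belongs to $\mathcal N$. Moreover $c(z)\alpha_z(c(z'))=w(z)w(z')V(z+z')^*=e(\frac12[z,z'])\,c(z+z')$. Thus the unitaries $\Delta(z)=\det c(z)\in\mathcal Z$ satisfy
\begin{equation}\label{cocycle}
\Delta(z)\,\alpha_z(\Delta(z'))=e(\tfrac k2[z,z'])\,\Delta(z+z').
\end{equation}

\medskip
\noindent{\it Step 2: Compact support.} Choose $\psi$ with $\widehat\psi\in C_c^\infty(\R^d)$ and $\widehat\psi=1$ on $\supp g$. Then $w(0,s)g=\int\psi(s-s')\,w(0,s')g\,ds'$. By \eqref{cz},
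$$c(0,s)=\int_{\R^d}\psi(s-s')\,c(0,s')\,ds' .$$
By the Paley--Wiener theorem, the right side is an $\mathcal N$-valued entire function of exponential type in $s\in\CC^d$. So $\Delta(0,s)$ is a $\mathcal Z$-valued entire function of exponential type.

Composing it with a character of the commutative $C^*$-algebra $\mathcal Z$ gives a scalar entire function $F$ of exponential type, with $F(0)=1$ and $|F|=1$ on $\R^d$. It has no zeros, since $F(s)\overline{F(\bar s)}=1$. By Hadamard's theorem it is a character of $\R^d$. Consequently
$$\Delta(0,s)=e(s_1b_1+\dots+s_db_d),$$
where $b_j=(2\pi i)^{-1}\partial_{s_j}\Delta(0,s)|_{s=0}$ are self-adjoint elements of $\mathcal Z$.

\medskip
\noindent{\it Step 3: Counting eigenvalues.} Taking $z=(0,s)$ and $z'=(0,s')$ in \eqref{cocycle} shows that $\alpha_{(0,s)}(b_j)=b_j$ for all $s$. The $b_j$ are also fixed by $\alpha_\lambda$ for $\lambda\in\Lambda$. By continuity they are fixed by $\alpha_z$ for all $z\in\Gamma(\Lambda)\times\R^d$.

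Let $t\in\Gamma(\Lambda)$. Apply \eqref{cocycle} to $(0,s)$ and $(t,0)$ in both orders. Since $\alpha_{(t,0)}$ fixes $\Delta(0,s)$, we get
$$\alpha_{(0,s)}(\Delta(t,0))=e(k\langle s,t\rangle)\,\Delta(t,0)\qquad(s\in\R^d).$$
Now $\Delta(t,0)$ is a non-zero function on $\widehat Z$, with a Fourier series $\sum_{\mu\in Z}a_\mu w(\mu)$. The automorphism $\alpha_{(0,s)}$ multiplies $a_\mu$ by $e(\langle s,t_\mu\rangle)$. Hence $kt=t_\mu$ for some $\mu\in Z$. The closed group $\Gamma(\Lambda)$ is therefore countable, and so it is discrete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{FG}]
By Theorem \ref{rational}, $\Lambda$ has the form \eqref{lower}. For $m,n\in\Z^d$ we have $\langle Bn,Am\rangle=[(0,Bn),(Am,Cm)]\in\Z$, so $A^tB$ is an integer matrix. For such lattices and bounded $K$, \cite[Theorem 1.4]{LM} states that $K$ tiles by $A(\Z^d)$ and has spectrum $B(\Z^d)$.
\end{proof}

\section{Proof of Theorem \ref{upper} - Upper triangular matrices}\label{sec:upper}

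A change of variable replaces $A,D,B$ by $I,A^{-1}D,A^tB$, and it leaves $B^tD$ unchanged. So we may assume that
$$\Lambda=\{(m+Dn,Bn):m,n\in\Z^d\},\qquad B\text{ rational}.$$
Modulo $\Q$, the symplectic form on $\Lambda$ is $\langle n,(B^tD-D^tB)n'\rangle$. The time shifts $\Z^d+D(\Z^d)$ are discrete if and only if $D$ is rational. Thus, if $B^tD-D^tB$ is rational, the assertion is Theorem \ref{rational}. In the other case it follows from Theorem \ref{main} and the next lemma.

\begin{lemma}\label{upperirr}
If $B^tD-D^tB$ has an irrational entry, then $\Lambda$ is strongly irrational.
\end{lemma}

\begin{proof}
By \eqref{annih}, $P(\Lambda^\circ)=\{s\in\Z^d:D^ts\in\Z^d\}$, and $\Gamma_0$ is the orthogonal complement of this set. So $\Gamma_0$ is a rational subspace. Let $\Pi$ be the orthogonal projection onto $\Gamma_0$, and put $D_0=\Pi D$. The columns of $I-\Pi$ lie in the rational span of $P(\Lambda^\circ)$, so $D-D_0$ is rational. Hence the rational span of $\Lambda_0$ contains the vectors
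$$(m,0)\quad(m\in\Gamma_0\cap\Q^d)\qquad\text{and}\qquad(D_0n,Bn)\quad(n\in\Q^d).$$

Suppose that \eqref{beta} holds. It then holds on this rational span. Fix $m\in\Gamma_0\cap\Q^d$, and write $\beta(m,\cdot)=\langle s,\cdot\rangle$ with $s\in\Gamma_0$. Pairing $(m,0)$ with the vectors of the first kind shows that $s$ is rational. Pairing it with those of the second kind shows that $D^ts=D_0^ts$ is rational. So a non-zero integer multiple of $s$ lies in $P(\Lambda^\circ)$, which is orthogonal to $\Gamma_0$. Thus $s=0$, and $\beta=0$.

Pairing two vectors of the second kind now shows that $B^tD_0-D_0^tB$ is rational. Then so is $B^tD-D^tB$, a contradiction.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}\label{minors}
Let $d\ge2$ and $|\det M|=1$. Let $T$ be the $d\times2d$ matrix formed by the first $d$ rows of $M$, and suppose that its $d\times d$ minors are linearly independent over $\Q$. Then every non-empty open subset of $\R^d$ supports a window for $\Lambda=M(\Z^{2d})$.
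\end{example}

\begin{proof}
Let $p\in\bigwedge^d\R^{2d}$ be the exterior product of a basis of $\ker T$. Up to signs and a common factor, its coordinates are the minors of $T$. So no non-zero rational linear map annihilates $p$.

A non-zero element of $P(\Lambda)$ would give a non-zero integer vector $v\in\ker T$, and then $v\wedge p=0$. A non-zero $s\in P(\Lambda^\circ)$ would give a non-zero integer functional $T^ts$ vanishing on $\ker T$, and contraction with it would annihilate $p$. Hence $\Gamma(\Lambda)=\Gamma(\Lambda^\circ)=\R^d$, and a point mass satisfies (b) of Theorem \ref{main}.

If \eqref{beta} held, then $q(v,v')=[Mv,Mv']-\beta(Tv,Tv')$ would be a rational alternating form vanishing on $\ker T\times\ker T$. It would be non-zero, because $q(v,\cdot)=[Mv,M\,\cdot\,]$ for $v\in\ker T$. As $d\ge2$, contraction with $q$ would be a non-zero rational map annihilating $p$. So $\Lambda$ is strongly irrational, and Theorem \ref{main} applies.
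\end{proof}

In the next two examples $d=2$, $\alpha$ is any irrational number, and $\Lambda_D=\left(\begin{smallmatrix}I&D\\O&I\end{smallmatrix}\right)(\Z^4)$. We have $P(\Lambda_D)=\{n\in\Z^2:Dn\in\Z^2\}$ and $P(\Lambda_D^\circ)=\{s\in\Z^2:D^ts\in\Z^2\}$.

\begin{example}
Let $D_\pm=\left(\begin{smallmatrix}0&\alpha\\\pm\alpha&0\end{smallmatrix}\right)$. The two lattices $\Lambda_{D_\pm}$ have the same time shifts and the same frequency shifts. By Theorem \ref{upper}, $\Lambda_{D_+}$ has no compactly supported window. By Lemma \ref{upperirr} and Theorem \ref{main}, $\Lambda_{D_-}$ has a window in every disc.
\end{example}

\begin{example}
Let $D=\left(\begin{smallmatrix}0&\alpha\\0&0\end{smallmatrix}\right)$. The indicator function of the unit square is a window for $\Lambda_D$; this basis is of the kind described in \cite{GLW}. An open disc contains the compact support of a window for $\Lambda_D$ if and only if its diameter is greater than $1$.
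\end{example}

\begin{proof}
The lattice is strongly irrational by Lemma \ref{upperirr}. Here $P(\Lambda_D)=\Z\times\{0\}$ and $P(\Lambda_D^\circ)=\{0\}\times\Z$. So \eqref{zeros} says that both coordinates are uniformly distributed modulo $1$ with respect to $\nu$. This is impossible on a compact subset of an open disc of diameter at most $1$. On the other hand, let $\nu$ be the projection to the plane of the normalized area measure of a sphere of diameter $1$ in $\R^3$. By Archimedes' theorem, each coordinate is uniformly distributed on an interval of length $1$. Now apply Theorem \ref{main}.
\end{proof}

\section{Discussions and open problems}\label{sec:open}

\subsection{The remaining lattices} We have not solved Problem \ref{problem} for every lattice. Existence is left undecided for the lattices that are not lower triangular and not symplectically rational, but satisfy \eqref{beta}. There are none for $d=1$, and none in the family of Theorem \ref{upper}. For $d\ge2$, Example \ref{minors} shows that their matrices lie in a countable union of proper algebraic subsets. Examples arise by applying a shear $(t,\xi)\mapsto(t,\xi+Ct)$, with a generic antisymmetric $C$, to a symplectic lattice with dense time shifts. Lemma \ref{key} applies to all these lattices, so any obstruction must disappear when operator coefficients are allowed.

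\begin{problem}
Do these sheared symplectic lattices have compactly supported windows?
\end{problem}

\subsection{Indicator windows} The windows in Theorem \ref{main} are complex valued, and we do not control their modulus. The theorem therefore does not decide the Fuglede--Gabor problem for strongly irrational lattices. It does show that, for these lattices, boundedness of the support is not by itself an obstruction, as it is in dimension one.

\begin{problem}
Let $\Lambda$ be as in Example \ref{minors}. Is there a bounded set $K$ such that $|K|^{-1/2}\chi_K$ is a window for $\Lambda$? Is there a window whose modulus is the normalized indicator function of a ball?
\end{problem}

\end{document}
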